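\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\newcommand{\Br}{{\rm Br}}
\newcommand{\inv}{{\rm inv}}
\newcommand{\res}{{\rm res}}
\newcommand{\odd}{{\rm odd}}
\newcommand{\rH}{{\rm H}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ov}{\overline}

\title{Rational endomorphisms of Kummer varieties\\ and Brauer classes of odd order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=15pt
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Skorobogatov and Zarhin that
Brauer classes of odd order never obstruct the Hasse principle on a Kummer
variety over a number field. For odd $n$, multiplication by $n^2$ induces a
rational self-map of the Kummer variety which pulls back every $n$-torsion
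Brauer class to a constant. The images of arbitrary local points under this map
form an adelic point orthogonal to all such classes. The proof uses neither
quadratic twists nor a finiteness theorem for the Brauer group.
\end{abstract}

\section{Introduction}

Let $X$ be a smooth projective variety over a number field $k$. By a
construction of Yu.I.~Manin \cite{Ma}, each subgroup $B\subset\Br(X)$ cuts out
a set of adelic points $X(\A_k)^B$ containing $X(k)$. It is useful to know in
advance which subgroups can make this set empty. For Kummer varieties,
A.N.~Skorobogatov and Yu.G.~Zarhin showed that the subgroup $\Br(X)_\odd$ of
classes of odd order cannot \cite[Thm.~3.3]{SZ}. Their theorem has recently been
applied to the Hasse principle for Kummer surfaces in \cite{CTS26}. The purpose
of this note is to give a simpler proof of it.

\smallskip

\noindent{\bf Theorem \ref{main}}
{\em Let $k$ be a number field, let $Y$ be a $2$-covering of an abelian variety
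of dimension at least $2$ over $k$, and let $X$ be the Kummer variety of $Y$.
If $X(\A_k)$ is non-empty, then so is $X(\A_k)^{\Br(X)_\odd}$.}

\smallskip

The difficulty is that $Y$ need not be everywhere locally soluble when $X$ is.
In \cite{SZ} a $k_v$-point of $X$ is lifted to a quadratic twist of $Y$, which
depends on the place $v$, and is multiplied there by a suitable odd integer $n$.
One must then compare the values of a Brauer class on different twists. This is
done by splitting $\rH^2(Y,\mu_n)$ canonically into three summands and proving,
by restriction to the exceptional divisor, that the constant component of a
class coming from $X$ is the same for all twists
\cite[Props.~3.1, 3.2]{SZ}. The integer $n$ is supplied by the finiteness of
$\Br(X)$ modulo constants, which rests on a computation of the geometric Picard
and Brauer groups of $X$ and on the finiteness theorem of \cite{SZ08}.

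B.~Creutz and B.~Viray \cite{CV} proved that if the Brauer group of a Kummer
variety obstructs the Hasse principle, then so does its $2$-primary subgroup.
In an appendix to their paper Skorobogatov obtained a common generalisation of
the two results \cite[Thm.~A.1]{CV} by extending the argument of \cite{SZ}.
The work of E.~Zhu \cite{Zhu} on quotients by automorphisms of odd prime order
also goes through finiteness, a splitting of $\rH^2(Y,\mu_n)$ and a comparison
of twists.

In the proof given here local points are never lifted from $X$. Multiplication
by an odd integer on $Y$ descends to a rational self-map of $X$. For odd $n$,
multiplication by $n^2$ makes the $n$-torsion Brauer classes of $Y$ constant
(Lemma \ref{torsor}). The same is then true on $X$, because a quadratic extension
of function fields kills no non-zero class of odd order (Proposition \ref{key}).
This is one identity over $k$, which serves all places at once, and the theorem
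follows from it by reciprocity and compactness.

The individual tools are known. These self-maps of Kummer varieties are
classical, and the compactness argument is standard. Multiplying local points by
$n$ is an idea of \cite{SZ}. Killing Brauer classes on a torsor for an abelian
variety by multiplication maps is due to Creutz and Viray: Lemma \ref{torsor} is
a version of \cite[Lemma~4.6]{CV} and \cite[Lemma~13]{Cr}, whose geometric part
goes back to V.G.~Berkovich \cite{Be}. We prove it in a few lines by working with
finite coefficients. The step we have not found elsewhere is
Proposition \ref{key}, and its use in place of the twists.

Sections \ref{geo} and \ref{odd} contain the complete proof. In
Section \ref{even}, which is not needed for it, we show that the same maps also
give Skorobogatov's generalisation.

\section{Kummer varieties and their rational endomorphisms} \label{geo}

In this section $k$ is any field of characteristic zero. A bar denotes base change
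to an algebraic closure $\bar k$, and cohomology is \'etale. A Brauer class is
{\em constant} if it comes from $\Br(k)$; we use the same letter for an element
of $\Br(k)$ and for its images. We need four standard facts, in which $V$ is a
smooth and geometrically integral $k$-variety and $n\geq 1$.

\smallskip

(a) For a non-empty open set $U\subset V$ the map $\Br(U)\to\Br(k(V))$ is
injective. If $V\setminus U$ has codimension at least $2$, then $\Br(V)=\Br(U)$.
See \cite[II, \S1 and III, Cor.~6.2]{Gr}.

\smallskip

(b) For a finite field extension $L/K$, the kernel of $\Br(K)\to\Br(L)$ is
annihilated by $[L:K]$ (restriction and corestriction).

\smallskip

(c) The Kummer sequence gives a surjection $\rH^2(V,\mu_n)\to\Br(V)[n]$.
The spectral sequence
$\rH^p(k,\rH^q(\ov V,\mu_n))\Rightarrow\rH^{p+q}(V,\mu_n)$ of
\cite[III.2.20, III.2.21]{EC} gives a filtration
$\rH^2(V,\mu_n)=F^0\supset F^1\supset F^2$ with
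$$F^0/F^1\hookrightarrow\rH^2(\ov V,\mu_n),\qquad
F^1/F^2\hookrightarrow\rH^1(k,\rH^1(\ov V,\mu_n)),$$
where $F^2$ is the image of $\rH^2(k,\mu_n)=\Br(k)[n]$. All of this is
functorial in $V$.

\smallskip

(d) For an abelian variety $A$ one has
$\rH^q(\ov A,\Z/n)=\wedge^q{\rm Hom}(A[n](\bar k),\Z/n)$, so multiplication by
$m$ on $A$ acts on $\rH^q(\ov A,\mu_n)$ as $m^q$. See \cite[\S15]{AV}.

\medskip

Fix an abelian variety $A$ over $k$ of dimension $g\geq2$ and a $k$-torsor $T$
for $A[2]$. The corresponding $2$-covering is $Y=(A\times_kT)/A[2]$, where
$A[2]$ acts diagonally. We identify $T$ with the image of $\{0\}\times T$ in $Y$.

An odd integer $m$ acts as the identity on $A[2]$. Hence $(a,t)\mapsto(ma,t)$
descends to a $k$-morphism $[m]:Y\to Y$, and $[m]\circ[m']=[mm']$. For
$t_0\in T(\bar k)$ the map $a\mapsto(a,t_0)$ gives an isomorphism
$\ov A\cong\ov Y$ under which $[m]$ is multiplication by $m$. In particular,
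$[m]$ is finite and surjective, of degree $m^{2g}$.

The Kummer variety $X$ of $Y$ is obtained by blowing up $T$ in $Y$ and dividing
by the involution induced by $[-1]$. It is smooth, projective and geometrically
integral, and comes with a dominant morphism $Y\setminus T\to X$. Put $L=k(Y)$
and $K=k(X)$. Then $K$ is the fixed field of $[-1]^*$ in $L$, and $[L:K]=2$.

Since $[m]$ commutes with $[-1]$, the embedding $[m]^*:L\to L$ maps $K$ into
itself. It therefore defines a dominant rational map over $k$
$$\varphi_m:X\dashrightarrow X.$$
We write $\varphi_m^*$ for this embedding of $K$ into itself, and also for the
endomorphism of $\Br(K)$ that it induces. By construction, the map
$\res:\Br(K)\to\Br(L)$ satisfies
\begin{equation}
\res\circ\varphi_m^*=[m]^*\circ\res. \label{comm}
\end{equation}
Using (a) we regard $\Br(X)$ and $\Br(Y)$ as subgroups of $\Br(K)$ and $\Br(L)$.

\begin{lem} \label{torsor}
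Let $n\geq1$ be odd. For each $\beta\in\Br(Y)[n]$ there is a $c\in\Br(k)[n]$
such that $[n^2]^*\beta=c$.
\end{lem}
{\em Proof.} Take $V=Y$ in (c). By (d), the map $[n]^*$ is zero on
$\rH^2(\ov Y,\mu_n)$ and on $\rH^1(\ov Y,\mu_n)$. Hence it sends $F^0$ into
$F^1$ and $F^1$ into $F^2$. Thus $[n^2]^*$ sends any lift of $\beta$ to
$\rH^2(Y,\mu_n)$ into $F^2$, the image of $\Br(k)[n]$. $\Box$

\begin{prop} \label{key}
Let $n\geq1$ be odd. For each $\alpha\in\Br(X)[n]$ there is a $c\in\Br(k)[n]$
such that $\varphi_{n^2}^*\alpha=c$ in $\Br(K)$.
\end{prop}
{\em Proof.} Since $T$ has codimension $g\geq2$ in $Y$, (a) shows that
$\res(\alpha)$ lies in $\Br(Y\setminus T)[n]=\Br(Y)[n]$. Lemma \ref{torsor} gives
a $c\in\Br(k)[n]$ with $[n^2]^*\res(\alpha)=c$. By (\ref{comm}) the class
$\varphi_{n^2}^*\alpha-c$ is in the kernel of $\res$, so by (b) it is annihilated
by $2$. It is also annihilated by the odd integer $n$, hence is zero. $\Box$

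\section{Why classes of odd order do not obstruct} \label{odd}

From now on $k$ is a number field. As $X$ is projective,
$X(\A_k)=\prod_vX(k_v)$, and this space is compact. For $B\subset\Br(X)$ the set
$X(\A_k)^B$ consists of the points $(Q_v)$ such that
$\sum_v\inv_v\,\alpha(Q_v)=0$ for all $\alpha\in B$. It is closed in $X(\A_k)$,
see \cite[\S13.3]{CTS}. As $X$ is smooth and geometrically integral, the implicit
function theorem shows that $U(k_v)$ is dense in $X(k_v)$ for every non-empty
Zariski open set $U\subset X$, see \cite[\S10.5]{CTS}.

\begin{theo} \label{main}
Let $k$ be a number field, let $Y$ be a $2$-covering of an abelian variety
of dimension at least $2$ over $k$, and let $X$ be the Kummer variety of $Y$.
If $X(\A_k)$ is non-empty, then so is $X(\A_k)^{\Br(X)_\odd}$.
\end{theo}
{\em Proof.} Let $n\geq1$ be odd, and let $U\subset X$ be the domain of
definition of $\varphi=\varphi_{n^2}$. For each place $v$ the set $X(k_v)$ is
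non-empty, so we can choose a point $P_v\in U(k_v)$. Put $Q_v=\varphi(P_v)$.
Then $(Q_v)\in\prod_vX(k_v)=X(\A_k)$.

Let $\alpha\in\Br(X)[n]$. By Proposition \ref{key} there is a $c\in\Br(k)$ such
that $\varphi^*\alpha=c$ in $\Br(K)$, and hence in $\Br(U)$, by (a). The global
reciprocity law gives
$$\sum_v\inv_v\,\alpha(Q_v)=\sum_v\inv_v\,(\varphi^*\alpha)(P_v)
=\sum_v\inv_v(c)=0.$$
Thus the closed set $Z_n=X(\A_k)^{\Br(X)[n]}$ is non-empty for every odd $n$.
Since $Z_{nn'}\subset Z_n\cap Z_{n'}$, finitely many of these sets always have a
common point. By compactness their intersection, which is
$X(\A_k)^{\Br(X)_\odd}$, is non-empty. $\Box$

\medskip

\noindent{\bf Remark 1} The family $(P_v)$ need not be an adelic point of $U$.
No integrality condition is required, because $X$ is proper and
$\varphi^*\alpha$ is constant on all of $U$.

\medskip

\noindent{\bf Remark 2} The argument applies to other finite quotients. Let $Y$
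be any $k$-torsor for $A$, of order $e$ in $\rH^1(k,A)$, and let $G$ be a finite
group of automorphisms of the $k$-variety $Y$. Let $X$ be a smooth projective
model of $k(Y)^G$ with $X(\A_k)\not=\emptyset$. Then some adelic point of $X$ is
orthogonal to all classes of order prime to $d=e|G|$.

Indeed, there is a $k$-morphism $f_0:Y\to A$ with $f_0(y+a)=f_0(y)+ea$. By
rigidity, $G$ acts on the abelian variety $A$ in such a way that
$\gamma(y+a)=\gamma y+\gamma a$. The morphism
$f(y)=\sum_{\gamma\in G}\gamma^{-1}f_0(\gamma y)$ is $G$-equivariant and
satisfies $f(y+a)=f(y)+da$. Given $n$ prime to $d$, choose $s\geq0$ such that $n$
divides $1+ds$. The morphism $y\mapsto y+sf(y)$ commutes with $G$, and over
$\bar k$ it is multiplication by $1+ds$ followed by a translation. It can
therefore replace $[n]$ in the proofs above, with $|G|$ replacing $2$ and the
indeterminacy locus of $Y\dashrightarrow X$, of codimension at least $2$,
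replacing $T$. This covers the case $B=0$ of \cite[Thm.~1.1]{Zhu}.

\section{Adding classes of even order} \label{even}

We return to the Kummer variety $X$ over a number field $k$. Following the
strategy of \cite{CV}, we look for a self-map which makes given classes of odd
order constant and preserves given $2$-primary classes. Here we use one more
result: E.~Spanier's theorem that complex Kummer varieties are simply connected
\cite[Thm.~1]{Sp}.

\begin{lem} \label{periodic}
Let $n\geq1$ be odd and let $d$ be a power of $2$. Each $\beta\in\Br(X)[d]$ is
fixed by some positive power of $\varphi_n^*$.
\end{lem}
{\em Proof.} Write $\tau=\varphi_n^*$. Since $X$ is smooth and proper,
$\varphi_n$ is defined outside a closed set of codimension at least $2$, so
$\tau$ preserves $\Br(X)$ by (a). The degree
$[K:\varphi_n^*K]=[L:[n]^*L]=n^{2g}$ is odd, so $\tau$ is injective on
$\Br(X)[d]$ by (b).

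Spanier's theorem gives $\rH^1(\ov X,\mu_d)=0$, and the group
$\rH^2(\ov X,\mu_d)$ is finite. By (c), the image of $\Br(k)[d]$ has finite
index in $\Br(X)[d]$. Hence $\tau^{i+s}\beta=\tau^i\beta+c$ for some $i\geq0$,
$s\geq1$ and $c\in\Br(k)[d]$. As $\tau$ fixes $c$, injectivity gives
$\tau^s\beta=\beta+c$. Therefore $\tau^{sd}\beta=\beta+dc=\beta$. $\Box$

\begin{theo}[Skorobogatov] \label{general}
Let $X$ be as in Theorem \ref{main} and let $B$ be a subgroup of $\Br(X)$.
If $X(\A_k)^B$ is non-empty, then so is $X(\A_k)^{B+\Br(X)_\odd}$.
\end{theo}
{\em Proof.} The group $\Br(X)$ is torsion. By compactness it suffices to find an
adelic point orthogonal to $B'+\Br(X)[n]$, where $B'\subset B$ is a finite
$2$-group and $n$ is odd. By Lemma \ref{periodic} there is an $r\geq2$ such that
$(\varphi_n^*)^r=\varphi_{n^r}^*$ is the identity on $B'$. Put
$\varphi=\varphi_{n^r}$ and let $U$ be its domain of definition. Since $r\geq2$,
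Proposition \ref{key} shows that $\varphi^*$ sends $\Br(X)[n]$ to constant
classes.

Take $(P_v)\in X(\A_k)^{B'}$. The evaluation of a Brauer class is locally constant
on $X(k_v)$, see \cite[\S10.5]{CTS}, so we can move each $P_v$ into $U(k_v)$
without changing $\beta(P_v)$ for any $\beta\in B'$. Put $Q_v=\varphi(P_v)$.
Then $\beta(Q_v)=(\varphi^*\beta)(P_v)=\beta(P_v)$ for $\beta\in B'$, so $(Q_v)$
is orthogonal to $B'$. It is orthogonal to $\Br(X)[n]$ by reciprocity, as in the
proof of Theorem \ref{main}. $\Box$

\begin{thebibliography}{99}

\bibitem{Be} V.G. Berkovich. The Brauer group of abelian varieties.
{\em Funct. Anal. Appl.} {\bf 6} (1972) 180--184.

\bibitem{CTS} J.-L. Colliot-Th\'el\`ene and A.N. Skorobogatov.
{\em The Brauer--Grothendieck group.} Springer, 2021.

\bibitem{CTS26} J.-L. Colliot-Th\'el\`ene and A.N. Skorobogatov.
Hasse principles from BSD for small Selmer corank. arXiv:2612.02859.

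\bibitem{Cr} B. Creutz. There are no transcendental Brauer--Manin obstructions
on abelian varieties. arXiv:1711.01541.

\bibitem{CV} B. Creutz and B. Viray. Degree and the Brauer--Manin obstruction.
With an appendix by A.N. Skorobogatov. {\em Algebra Number Theory} {\bf 12}
(2018) 2445--2470.

\bibitem{Gr} A. Grothendieck. Le groupe de Brauer I, II, III. In: {\em Dix
expos\'es sur la cohomologie des sch\'emas.} North-Holland, 1968, 46--188.

\bibitem{Ma} Yu.I. Manin. Le groupe de Brauer--Grothendieck en g\'eom\'etrie
diophantienne. In: {\em Actes du Congr\`es International des Math\'ematiciens
(Nice, 1970)}, Tome 1. Gauthier-Villars, 1971, 401--411.

\bibitem{EC} J.S. Milne. {\em \'Etale cohomology.} Princeton University Press, 1980.

\bibitem{AV} J.S. Milne. Abelian varieties. In: {\em Arithmetic geometry}
(G. Cornell and J.H. Silverman, eds.). Springer, 1986, 103--150.

\bibitem{SZ08} A.N. Skorobogatov and Yu.G. Zarhin. A finiteness theorem for the
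Brauer group of abelian varieties and K3 surfaces. {\em J. Algebraic Geom.}
{\bf 17} (2008) 481--502.

\bibitem{SZ} A.N. Skorobogatov and Yu.G. Zarhin. Kummer varieties and their
Brauer groups. {\em Pure Appl. Math. Q.} {\bf 13} (2017) 337--368.
arXiv:1612.05993.

\bibitem{Sp} E. Spanier. The homology of Kummer manifolds.
{\em Proc. Amer. Math. Soc.} {\bf 7} (1956) 155--160.

\bibitem{Zhu} E. Zhu. Brauer--Manin obstruction on generalized Kummer varieties.
arXiv:2510.16328.

\end{thebibliography}

\end{document}
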